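# Hudson's problem for the affine group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge, Berge and Luef conjectured that the affine Wigner distribution of $\psi$ is non-negative only when $\psi$ is a Klauder wavelet $cr^\alpha e^{-\beta r}$. We disprove the conjecture and prove a sharp replacement. Every $L^2$ function with non-negative affine Wigner distribution continues holomorphically to the sector $|\arg r|<2\pi$ of the logarithmic Riemann surface, and has no zeros for $|\arg r|\le\pi$. Conversely, every function of moderate growth with these two properties acquires a positive Wigner distribution after multiplication by a Klauder wavelet. Among the positive states, the Klauder wavelets are exactly those that are single-valued up to a power of $r$. We also show that $r^\alpha e^{-r^\gamma}$ is positive exactly when $\frac12\le\gamma\le\frac32$, and that no positive state has decay of order greater than $\frac32$ at infinity.

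## 1. Introduction

Let $L^2(\mathbb R_+)=L^2(\mathbb R_+,dr/r)$ and $\lambda(u)=ue^u/(e^u-1)$. The affine Wigner distribution of $\psi\in L^2(\mathbb R_+)$ is
$$W^\psi(x,a)=\int_{\mathbb R}\phi_a(u)e^{-2\pi ixu}\,du,\qquad \phi_a(u)=\psi(a\lambda(u))\,\overline{\psi(a\lambda(-u))}.$$
The integral is an $L^2$ Fourier transform for almost every $a>0$. This distribution goes back to J. and P. Bertrand [3]. It is the affine Weyl symbol of $\psi\otimes\psi$, and it underlies the affine quantum harmonic analysis of [2]. We call $\psi$ **Wigner-positive** if $\psi\ne0$ and $W^\psi\ge0$ almost everywhere.

### Previous results

Hudson [6] proved that the ordinary Wigner distribution of a pure state is non-negative only for Gaussians. Similar classifications hold for finite abelian groups of odd order (Gross [5]) and for certain locally compact abelian groups (Nicola and Riccardi [9]).

For the affine group, the generalized Klauder wavelets
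$$K_{\alpha,\beta}(r)=r^\alpha e^{-\beta r},\qquad \operatorname{Re}\alpha>0,\ \operatorname{Re}\beta>0,$$
are Wigner-positive; see Flandrin [4], Molnár, Benedict and Bertrand [8], and [1]. The **affine positivity conjecture** of Berge, Berge and Luef [1] states that their multiples are the only Wigner-positive functions.

I know of no earlier example outside this family, and of no general regularity theorem for Wigner-positive functions. The recent preprint [11] finds non-coherent positive states for a different distribution, the $SU(1,1)$ Wigner function on the hyperboloid.

### New results

We use the variable $w=\log r$ and the strips $\Sigma_h=\{|\operatorname{Im}w|<h\}$. Thus $\Sigma_\pi$ corresponds to the slit plane, and $\Sigma_{2\pi}$ to the sector $|\arg r|<2\pi$.

**Theorem A (affine Hudson theorem).**

1. *If $\psi$ is Wigner-positive, then $\psi(e^w)$ agrees almost everywhere on $\mathbb R$ with a function that is holomorphic on $\Sigma_{2\pi}$ and has no zeros in $\overline{\Sigma_\pi}$.*
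2. *Conversely, for each $M\ge1$ there is $\alpha_0(M)$ with the following property. Let $f\not\equiv0$ be holomorphic on $\Sigma_{2\pi}$, and suppose that*
$$|f(z)|\le Me^{M|\operatorname{Re}(z-w)|}|f(w)|\qquad(z\in\Sigma_{2\pi},\ w\in\overline{\Sigma_\pi}).\tag{1.1}$$
*If $\operatorname{Re}\alpha\ge\alpha_0(M)$ and $\operatorname{Re}\beta>0$, then $\psi(r)=K_{\alpha,\beta}(r)f(\log r)$ belongs to $L^2(\mathbb R_+)$ and $W^\psi>0$ everywhere.*

Condition (1.1) holds, for example, whenever $|f|$ is bounded above on $\Sigma_{2\pi}$ and bounded away from zero on $\overline{\Sigma_\pi}$.

Let $\mathcal P$ be the set of functions $f$ for which $K_{\alpha,\beta}(r)f(\log r)$ is Wigner-positive for some Klauder wavelet $K_{\alpha,\beta}$. By part 1, the elements of $\mathcal P$ are holomorphic on $\Sigma_{2\pi}$.

**Corollary B.**

1. *The closure of $\mathcal P$ under locally uniform convergence on $\Sigma_{2\pi}$ consists of $0$ and all holomorphic functions without zeros in $\Sigma_\pi$.*
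2. *Both widths in Theorem A are sharp. There are Wigner-positive $\psi$ for which $\partial\Sigma_{2\pi}$ is a natural boundary of $\psi(e^w)$. There are others for which $\psi(e^w)$ vanishes at any prescribed point of $\Sigma_{2\pi}\setminus\overline{\Sigma_\pi}$.*
3. *A finite sum $\sum c_je^{p_jw}$ with real $p_j$ belongs to $\mathcal P$ if and only if it has no zeros in $\overline{\Sigma_\pi}$.*

This determines the positive states modulo Klauder factors and up to closure. It is not a parametrization of the individual positive states. The next two theorems give exact answers, with no auxiliary factor, for two natural classes. The first class is the family of generalized Morse wavelets [10].

**Theorem C.**

1. *For $\alpha,\beta,\gamma>0$, the function $r^\alpha e^{-\beta r^\gamma}$ is Wigner-positive if and only if $\frac12\le\gamma\le\frac32$.*
2. *Every Wigner-positive $\psi$ satisfies $|\psi(r)|\ge e^{-Cr^{3/2}}$ for $r\ge1$, with $C$ depending on $\psi$.*

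The second part shows that some growth condition is necessary in Theorem A(2). The last theorem identifies the hypothesis missing from the conjecture.

**Theorem D.** *A Wigner-positive $\psi$ is a multiple of a Klauder wavelet if and only if, for some $\nu\in\mathbb C$ and $0\le r_1<r_2$, the function $r^{-\nu}\psi(r)$ extends holomorphically from $(r_1,r_2)$ to the annulus $r_1<|z|<r_2$.*

In particular, the conjecture holds for finite expansions in a Laguerre basis, and for finite superpositions $\sum c_jK_{\alpha,\beta_j}$.

The main step is Proposition 3.1, which produces an analytic continuation from a mere $L^2$ function. Following Hudson, we test against the known positive states and obtain a zero-free holomorphic function. Here that function lives on a product of half-planes, so Hudson's use of Hadamard factorization is unavailable. Instead we show that its logarithmic derivative solves an equation of Burgers type. Following the characteristics of this equation shows that the Post–Widder inversion formula converges on the whole slit plane.

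## 2. Preliminaries and a first counterexample

Write $f^*(w)=\overline{f(\bar w)}$. The letters $c,C$ denote positive constants that may change from line to line.

On $\Sigma_{2\pi}$ we have $\lambda=e^\ell$, where
$$\ell(u)=\frac u2-q(u),\qquad q(u)=\log\frac{\sinh(u/2)}{u/2}=\sum_{k\ge1}\log\Big(1+\frac{u^2}{(2\pi k)^2}\Big).$$
In particular,
$$\ell(it)=\log\frac{t/2}{\sin(t/2)}+\frac{it}2\qquad(|t|<2\pi).\tag{2.1}$$
So the curves $t\mapsto b+\ell(it)$, $b\in\mathbb R$, fill $\Sigma_\pi$.

**Lemma 2.1.** *The function $\ell$ maps $\Sigma_{2\pi}$ into itself, and maps $\Sigma_{2\pi}\cap\{\operatorname{Re}u>0\}$ into $\Sigma_\pi$.*

*Proof.* By symmetry, take $u=s+it$ with $0<t<2\pi$. If $s>0$, each term in the series for $q$ has positive imaginary part, so $\operatorname{Im}\ell<t/2$. For $s>0$ we also have $\ell(u)=\log u-\log(1-e^{-u})$ with principal logarithms. Hence $\operatorname{Im}\ell>-\pi/2$ there, and its boundary value on $t=2\pi$ is $\arg u\in(0,\pi/2)$.

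Now use the identity
$$\operatorname{Im}\ell(s+it)+\operatorname{Im}\ell(-s+it)=t.$$
It shows that $\operatorname{Im}\ell$ is a bounded harmonic function on $0<t<2\pi$, with boundary values zero on $t=0$ and positive on $t=2\pi$, $s\neq0$. Thus $\operatorname{Im}\ell>0$. The identity then gives $\operatorname{Im}\ell<t$. ∎

We use four standard facts.

**(F1)** The orthogonality relation [1, 2] states that
$$\iint W^\psi\,W^\chi\,\frac{dx\,da}a=|\langle\psi,\chi\rangle|^2.$$

**(F2)** A continuous function in $L^2(\mathbb R)$ is positive definite if and only if its Fourier transform is non-negative. Positive definiteness is preserved by products and pointwise limits. Hence a continuous non-zero $\psi\in L^2(\mathbb R_+)$ is Wigner-positive if and only if $\phi_a$ is positive definite for every $a>0$.

**(F3)** If $m\ge0$ and $\int y^2m(y)\,dy<\infty$, then $\exp\big(-\int(1-\cos uy)m(y)\,dy\big)$ is positive definite.

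**(F4)** (Lévy–Raikov; see [7, Theorem 7.1.1].) Let $\phi(u)=\int e^{iuy}d\mu(y)$ for a finite positive measure $\mu$. Suppose that $\phi$ agrees near $0$ with a function holomorphic in a neighbourhood of the segment $i(-T,T)$. Then the integral converges absolutely and is holomorphic on $\Sigma_T$.

Since $\lambda(u)/\lambda(-u)=e^u$ and $\lambda(u)-\lambda(-u)=u$, multiplying $\psi$ by $r^{i\xi}e^{i\eta r}$, with $\xi,\eta$ real, multiplies $\phi_a$ by $e^{i(\xi+a\eta)u}$. This only translates $W^\psi(\cdot,a)$. When proving positivity we may therefore assume that $\alpha$ and $\beta$ are real.

For $\psi=K_{\alpha,\beta}$ with $\alpha,\beta>0$, put $\sigma=\beta a$. Then $\phi_a=a^{2\alpha}e^{-2\sigma}e^{-S}$, where
$$S(u)=2\alpha q(u)+\sigma\big(u\coth\tfrac u2-2\big).$$
The series for $q$ and the expansion $u\coth\frac u2-2=\sum_{k\ge1}4u^2/(u^2+(2\pi k)^2)$ give, for $u\in\Sigma_{2\pi}$,
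$$S(u)=\int_{\mathbb R}(1-\cos uy)\sum_{k\ge1}\Big(\frac{2\alpha}{|y|}+4\pi k\sigma\Big)e^{-2\pi k|y|}\,dy.\tag{2.2}$$
By (F3), this recovers the positivity of Klauder wavelets. Since $\phi_a$ decays exponentially, its Fourier transform is real-analytic and not identically zero. Therefore
$$W^{K_{\alpha,\beta}}>0\quad\text{almost everywhere}.\tag{2.3}$$

**A first counterexample.** We have
$$\big(\sqrt{\lambda(u)}+\sqrt{\lambda(-u)}\big)^2=u\coth\frac u2+\frac u{\sinh(u/2)}=u\coth\frac u4.$$
So for $\psi(r)=r^\alpha e^{-\sqrt r}$,
$$\phi_a(u)=a^{2\alpha}e^{-2\alpha q(u)}\exp\Big(-\sqrt{a\,u\coth(u/4)}\Big).$$
The function $e^{-\sqrt y}$ is a positive mixture of exponentials $e^{-\tau y}$ with $\tau>0$. By (2.2) and (F3), both $e^{-2\alpha q(u)}$ and $e^{-\tau au\coth(u/4)}$ are positive definite. Hence $\psi$ is Wigner-positive, and the conjecture is false.

## 3. Continuation to the slit plane

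By (F1) and (2.3), a Wigner-positive function is not orthogonal to any Klauder wavelet.

**Proposition 3.1.** *Suppose that $\psi\in L^2(\mathbb R_+)$ is not orthogonal to any Klauder wavelet. Then there is a holomorphic function $G$ on $\Sigma_\pi$ such that $\psi(e^w)=e^{G(w)}$ for almost every real $w$.*

*Proof.* Put $f(w)=\psi(e^w)$, so that $f\in L^2(\mathbb R)$. On $\Omega=\{(\alpha,\beta):\operatorname{Re}\alpha>0,\ \operatorname{Re}\beta>0\}$ define
$$H(\alpha,\beta)=\frac{\beta^\alpha}{\Gamma(\alpha)}\int_0^\infty\psi(r)r^\alpha e^{-\beta r}\,\frac{dr}r.$$
This function is holomorphic and zero-free. Since $\Omega$ is convex, $H=e^L$ with $L$ holomorphic.

For a function $A$ on $\Omega$, the notation $A=O(\omega(N))$ will mean that
$$\sup_{\zeta\in\mathcal K}|A(N\zeta)|=O(\omega(N))\quad\text{as }N\to\infty,\text{ for every compact }\mathcal K\subset\Omega.$$
Here $N$ is real, and $o(\cdot)$ is used in the same way. For holomorphic $A$, Cauchy's estimates show that each derivative gains a factor $1/N$ in such a bound.

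Put $\Delta A(\alpha,\beta)=A(\alpha+1,\beta)-A(\alpha,\beta)$. By Taylor's formula, $\Delta A$ inherits such bounds from $\partial_\alpha A$, and $\Delta A-\partial_\alpha A$ inherits them from $\partial_\alpha^2A$.

**Step 1: $L=o(N)$.** For $\alpha,\beta>0$ and $n=N\alpha$,
$$H(N\alpha,N\beta)=\frac{n^ne^{-n}}{\Gamma(n)}\int_{\mathbb R}f\Big(\log\frac\alpha\beta+v\Big)e^{-n(e^v-1-v)}\,dv.$$
The kernel is positive and has integral one. For $n\ge1$ it is bounded by $C\sqrt n\,e^{-c\sqrt n|v|}$. We obtain the Post–Widder formula
$$H(N\alpha,N\beta)\to f\big(\log(\alpha/\beta)\big)\tag{3.1}$$
whenever $\log(\alpha/\beta)$ is a Lebesgue point of $f$.

The limit is non-zero on a set $E\subset\mathbb R_+^2$ of positive measure. For $\zeta\in E$, the continuous function $N\mapsto L(N\zeta)$ therefore has a finite limit.

By Cauchy–Schwarz,
$$|H(\alpha,\beta)|\le\|\psi\|\,\frac{|\beta^\alpha|}{|\Gamma(\alpha)|}\,\frac{\Gamma(2\operatorname{Re}\alpha)^{1/2}}{(2\operatorname{Re}\beta)^{\operatorname{Re}\alpha}}.$$
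Replace $(\alpha,\beta)$ by $N\zeta$ and apply Stirling's formula. The terms of order $N\log N$ cancel, so $\operatorname{Re}L(N\zeta)\le CN$ locally uniformly in $\zeta$.

Thus the functions $\exp(L(N\zeta)/N)$, $N\ge1$, form a normal family. Every limit as $N\to\infty$ equals $1$ on $E$, and hence on $\Omega$. Since $L(N\zeta)/N\to0$ on $E$, it follows that $L=o(N)$.

**Step 2: the equation.** Differentiating under the integral gives $\beta\partial_\beta H=-\alpha\Delta H$. With $P=-\beta\partial_\beta L$, this reads
$$\alpha+P=\alpha e^{\Delta L}.\tag{3.2}$$
Applying $\beta\partial_\beta$ gives $\beta\partial_\beta P=-(\alpha+P)\Delta P$. By Step 1, $P=o(N)$ and $\Delta P-\partial_\alpha P=o(1/N)$. Therefore
$$\beta\,\partial_\beta P+(\alpha+P)\,\partial_\alpha P=o(1).\tag{3.3}$$

**Step 3: $P=O(\log N)$.** Let $\mathcal K\subset\Omega$ be compact. Choose $\varepsilon>0$ so that the closed $8\varepsilon$-neighbourhood $\mathcal K'$ of $\mathcal K$ lies in $\Omega$. Choose $N_0\ge1$ so that for all $s\ge N_0$, on the set $s\mathcal K'$, we have $|P|\le\varepsilon s$ and the left side of (3.3) has modulus at most $1$.

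Suppose that, for some $(\alpha,\beta)\in\mathcal K$ and $N\ge N_0$,
$$m:=|P(N\alpha,N\beta)|>\max(2\log N,\,4\varepsilon N_0).$$
Then $N_*=m/(4\varepsilon)$ lies in $(N_0,N)$. Solve the differential equation
$$z'(s)=\frac{p(s)}{s^2},\qquad p(s)=P(sz(s),s\beta),\qquad z(N)=\alpha,$$
backwards from $s=N$.

By the chain rule, $sp'(s)$ is the left side of (3.3) evaluated at $(sz(s),s\beta)$. So as long as $s\ge N_*$ and $(z(s),\beta)\in\mathcal K'$,
$$|p(s)-p(N)|\le\log N<\frac m2,\qquad |z(s)-\alpha|\le\int_{N_*}^\infty\frac{3m}{2s^2}\,ds=6\varepsilon.$$
The solution therefore cannot leave $\mathcal K'$, and it continues down to $s=N_*$. There we get
$$m/2<|p(N_*)|\le\varepsilon N_*=m/4,$$
a contradiction. Hence $P=O(\log N)$.

**Step 4: convergence.** Step 1 gives $\Delta L=o(1)$. So (3.2) and Step 3 give $\Delta L=O(\log N/N)$. Since $\Delta L-\partial_\alpha L=o(1/N)$, we also have $\partial_\alpha L=O(\log N/N)$. One more use of Cauchy's estimates now yields
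$$\Delta L-\partial_\alpha L=O(\log N/N^2).$$
By (3.2),
$$\alpha\partial_\alpha L+\beta\partial_\beta L=\alpha(\partial_\alpha L-\Delta L)-\alpha(e^{\Delta L}-1-\Delta L)=O\Big(\frac{\log^2N}N\Big).$$
Consequently $\frac d{dN}L(N\zeta)$ is bounded by $C\log^2N/N^2$ for large $N$, locally uniformly in $\zeta$. This bound is integrable, so $L(N\zeta)$ converges locally uniformly to a holomorphic function $L_\infty$ on $\Omega$.

For $w\in\Sigma_\pi$ we have $(e^{w/2},e^{-w/2})\in\Omega$. Set $G(w)=L_\infty(e^{w/2},e^{-w/2})$. By (3.1), $e^G=f$ at every Lebesgue point of $f$. ∎

## 4. Proof of Theorem A(1)

Let $\psi$ be Wigner-positive, and let $f=e^G$ be as in Proposition 3.1. For $a=e^b$,
$$\phi_a(u)=f(b+\ell(u))\,f^*(b+\ell(-u)).\tag{4.1}$$
By (F2) and Bochner's theorem, $\phi_a(u)=\int e^{iuy}d\mu_b(y)$ for a finite positive measure $\mu_b$. By (2.1), the right side of (4.1) is holomorphic near the segment $i(-2\pi,2\pi)$. So (F4) extends $\phi_a$ holomorphically to $\Sigma_{2\pi}$, and
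$$h_b(t):=\operatorname{Re}G(b+\ell(it))=\frac12\log\int e^{-ty}\,d\mu_b(y)\qquad(|t|<2\pi).\tag{4.2}$$
In particular, **$h_b$ is convex**.

**Continuation to $\Sigma_{2\pi}$.** By Lemma 2.1, the function
$$g_b(u)=\frac{\phi_a(u)}{f^*(b+\ell(-u))}$$
is holomorphic on the half-strip $\Sigma_{2\pi}\cap\{\operatorname{Re}u<0\}$. It equals $f(b+\ell(u))$ for real $u<0$. On this half-strip,
$$\ell(u)=u+\log(-u)-\log(1-e^u).$$
Hence the maps $v\mapsto\ell(s+v)-\ell(s)$ converge to the identity, locally uniformly on $\Sigma_{2\pi}$, as $s\to-\infty$.

Let $R\Subset R'\Subset\Sigma_{2\pi}$ be open rectangles symmetric about $\mathbb R$. For very negative $s$, the map above is injective on $R'$ and its image contains $R$. Its inverse $j:R\to R'$ is real on the real axis.

Take $b=-\ell(s)$. Then $g_b(s+j(w))$ is holomorphic on $R$ and equals $f(w)$ for real $w$. Exhausting $\Sigma_{2\pi}$ by such rectangles extends $f$ to $\Sigma_{2\pi}$.

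**No zeros on $\partial\Sigma_\pi$.** For $\tau>0$ put $t=\pm2\pi(1-e^b\tau)$, which is affine in $\tau$. By (2.1),
$$b+\ell(it)\to-\log\tau\pm i\pi\qquad(b\to-\infty).$$
So by convexity of $h_b$, the function $m(\tau)=|f(-\log\tau\pm i\pi)|$ satisfies
$$m\Big(\frac{\tau+\tau'}2\Big)^2\le m(\tau)\,m(\tau').$$
If $m$ had a zero, it would vanish on a half-line, and $f$ would vanish identically. This is impossible. ∎

## 5. The converse

### Proof of Theorem A(2)

We use the saddle point method, with estimates uniform over the whole half-plane. Take $\alpha,\beta$ real with $\alpha\ge10M$. By (1.1), $|f(\log r)|\le M|f(0)|\max(r,1/r)^M$, so $\psi\in L^2(\mathbb R_+)$. All constants below depend only on $M$.

Fix $(x,a)$, and put $b=\log a$, $\xi=2\pi x$ and $\sigma=\beta a$. With $S$ as in (2.2),
$$W^\psi(x,a)=a^{2\alpha}e^{-2\sigma}\int_{\mathbb R}F(u)e^{-S(u)-i\xi u}\,du,\qquad F(u)=f(b+\ell(u))\,\overline{f(b+\ell(-\bar u))}.$$
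By Lemma 2.1, $F$ is holomorphic on $\Sigma_{2\pi}$. By (1.1), $f$ has no zeros in $\overline{\Sigma_\pi}$, so $F(it)=|f(b+\ell(it))|^2>0$.

**Estimates for $S$.** For $|t|<2\pi$ and integers $k\ne0$, let $d_k=|2\pi k+t|$. The smallest of these is $d=2\pi-|t|$, attained with $|k|=1$. All the others are at least $\pi|k|$. From (2.2), for real $s$,
$$V:=S''(it)=\sum_{k\ne0}\Big(\frac{2\alpha}{d_k^2}+\frac{8\pi|k|\sigma}{d_k^3}\Big),\qquad |S'''(s+it)|\le\frac{3V}d,\tag{5.1}$$
and
$$R(s):=\operatorname{Re}S(s+it)-S(it)=\sum_{k\ne0}\Big[\alpha\log\Big(1+\frac{s^2}{d_k^2}\Big)+\frac{4\pi|k|\sigma}{d_k}\,\frac{s^2}{s^2+d_k^2}\Big].$$
Thus $n:=Vd^2$ is comparable to $\alpha+\sigma/d$, with absolute constants. Keeping only a term with $d_k=d$, we obtain
$$R(s)\ge cVs^2\quad(|s|\le d),\qquad \tfrac12R(s)\ge cn+\log\Big(1+\frac{s^2}{d^2}\Big)\quad(|s|\ge d).\tag{5.2}$$

**Estimates for $F$.** Put
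$$Q(s)=\operatorname{Re}q(s+it)-q(it)=\frac12\sum_{k\ne0}\log\Big(1+\frac{s^2}{d_k^2}\Big).$$
Then $R\ge2\alpha Q\ge0$. Since $d_k\le4\pi|k|$, we also have $Q(s)\ge q(s/2)\ge|s|/8-C$. Moreover,
$$\operatorname{Re}\big[\ell(\pm s+it)-\ell(it)\big]=\pm s/2-Q(s).$$
So (1.1) gives
$$\frac{|F(s+it)|}{F(it)}\le M^2e^{M(|s|+2Q(s))}\le Ce^{10MQ(s)}\le Ce^{R(s)/2}.\tag{5.3}$$

The function $\ell'(u)=1/u-1/(e^u-1)$ is bounded by $C/d$ on the disc $|u|\le2\pi-d/2$. By (1.1), the ratio $F(s+it)/F(it)$ is therefore bounded for complex $|s|\le d/2$. Schwarz's lemma gives
$$\Big|\frac{F(s+it)}{F(it)}-1\Big|\le\frac{C|s|}d\qquad(|s|\le d/2).\tag{5.4}$$

**The saddle point.** The real function $-S(it)+\xi t$ tends to $+\infty$ as $t\to\pm2\pi$. Choose $t$ at its minimum. Then $S'(it)+i\xi=0$.

By (5.3), the integrand decays exponentially in closed substrips of $\Sigma_{2\pi}$, so we may move the contour to $\mathbb R+it$. Then $W^\psi(x,a)$ is a positive multiple of
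$$J=\sqrt V\int_{\mathbb R}\frac{F(s+it)}{F(it)}\,e^{-S(s+it)+S(it)+sS'(it)}\,ds.$$

Consider any sequence of data $(f,\alpha,\beta,x,a)$ with $M$ fixed and $\alpha\to\infty$. Then $n\to\infty$. By (5.2) and (5.3), the region $|s|\ge d$ contributes at most $C\sqrt n\,e^{-cn}$ to $J$.

In the region $|s|\le d$, substitute $s=v/\sqrt V=vd/\sqrt n$. By (5.1) and (5.4), the integrand converges pointwise to $e^{-v^2/2}$. By (5.2) and (5.3), it is bounded by $Ce^{-cv^2}$. Hence $J\to\sqrt{2\pi}$.

The sequence was arbitrary, so the convergence is uniform in all the other data. Since $W^\psi$ is real, $J>0$ for all $\alpha\ge\alpha_0(M)$. ∎

### Proof of Corollary B

The map $\zeta=\tanh(w/8)$ sends $\Sigma_{2\pi}$ conformally onto the unit disc, and $\zeta\to\pm1$ as $\operatorname{Re}w\to\pm\infty$.

*Part 1.* One inclusion follows from Theorem A(1) and Hurwitz's theorem. For the other, $0$ is a limit of non-zero constants, so let $f$ be holomorphic on $\Sigma_{2\pi}$ without zeros in $\Sigma_\pi$. Approximating $f$ by $f(\theta w)$ with $\theta\uparrow1$, we may assume that it has no zeros in $\overline{\Sigma_\pi}$.

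For $\rho<1$, write $f=p(\zeta)e^{g(\zeta)}$ near the disc $|\zeta|\le\rho$. Here $p$ is a polynomial whose zeros are the zeros of $f$ in that disc, and $g$ is holomorphic. Replacing $g$ by its Taylor polynomials approximates $f$ uniformly on the disc. Each approximant is bounded on $\Sigma_{2\pi}$ and bounded away from zero on $\overline{\Sigma_\pi}$. By Theorem A(2), it lies in $\mathcal P$.

*Part 2.* Apply Theorem A(2) to $2+\sum_{j\ge1}2^{-j}\zeta^{2^j}$, which has a natural boundary by Hadamard's gap theorem. For a prescribed zero $w_0$, apply it to $\zeta-\tanh(w_0/8)$.

*Part 3.* Necessity is Theorem A(1). Conversely, let $p_-$ and $p_+$ be the extreme exponents occurring in the sum. The modulus of the sum is at most $C(e^{p_-\operatorname{Re}w}+e^{p_+\operatorname{Re}w})$. If the sum has no zeros in $\overline{\Sigma_\pi}$, its modulus is comparable to this quantity on that strip. This gives (1.1). ∎

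## 6. Generalized Morse wavelets: proof of Theorem C(1)

**Necessity.** For $G(w)=\alpha w-\beta e^{\gamma w}$, the function $h_b$ in (4.2) is even and convex. So $h_b(t)\ge h_b(0)$. Dividing by $e^{\gamma b}$ and letting $b\to\infty$ gives
$$|\lambda(it)|^\gamma\cos(\gamma t/2)\le1\qquad(|t|<2\pi).$$
If $\gamma<\frac12$ or $\frac32<\gamma\le2$, this fails as $t\to2\pi$. If $\gamma>2$, it fails at $t=4\pi/\gamma$.

**Sufficiency.** We have
$$\phi_a=a^{2\alpha}e^{-2\alpha q}e^{-\beta a^\gamma\Phi},\qquad\Phi(u)=\lambda(u)^\gamma+\lambda(-u)^\gamma.$$
By (F2) we may assume $\frac12\le\gamma<\frac32$, and obtain the remaining endpoint as a limit. Then $\Phi''\in L^2(\mathbb R)$.

It suffices to show that the Fourier transform of $\Phi''$ is non-negative. Indeed, in that case
$$\Phi(u)=2+\int(1-\cos uy)\,\frac{\rho(y)}{y^2}\,dy$$
for some integrable $\rho\ge0$, and (F3) applies.

*Computing the Fourier transform.* For $0<\operatorname{Im}z<\gamma$, let $I(z)=\int_{\mathbb R}\lambda(u)^\gamma e^{izu}\,du$. Move the contour to $u=s+i\pi$. On that line,
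$$\lambda(u)^\gamma=e^{i\pi\gamma/2}(-iu)^\gamma(1+e^{-s})^{-\gamma},\qquad(-iu)^\gamma=\frac{(-iu)^2}{\Gamma(2-\gamma)}\int_0^\infty v^{1-\gamma}e^{iuv}\,dv.$$
The beta integral and the reflection formula give
$$\int_{\mathbb R}(1+e^{-s})^{-\gamma}e^{iz(s+i\pi)}\,ds=e^{-\pi z}\,\frac{\Gamma(\gamma+iz)\Gamma(-iz)}{\Gamma(\gamma)}=\frac{2\pi i}{\Gamma(\gamma)}B(z),$$
where
$$B(z)=\frac{g(z)}{e^{2\pi z}-1},\qquad g(z)=\frac{\Gamma(\gamma+iz)}{\Gamma(1+iz)}.$$
By Fubini's theorem,
$$I(z)=\frac{2\pi i\,e^{i\pi\gamma/2}}{\Gamma(\gamma)\Gamma(2-\gamma)}\int_0^\infty v^{1-\gamma}B''(z+v)\,dv.$$

Let $\operatorname{Im}z\downarrow0$. The right side converges locally uniformly for $\operatorname{Re}z>0$. So on $x>0$ the distributional Fourier transform of $\lambda^\gamma$ is the function $I(x)$ given by the same formula. The Fourier transform of $\Phi''$ is an even $L^2$ function, and it equals $-2x^2\operatorname{Re}I(x)$ for $x>0$. It therefore suffices to prove
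$$\operatorname{Im}\big(e^{i\pi\gamma/2}B''(x)\big)\ge0\qquad(x>0).\tag{6.1}$$

*The argument of $g$.* Let $\Psi=\Gamma'/\Gamma$, and let $\theta(x)$ be the continuous argument of $g(x)$ with $\theta(0)=0$. Then
$$D(x):=\frac{g'(x)}{g(x)}=i\int_1^\gamma\Psi'(p+ix)\,dp,\qquad\theta'(x)=\int_1^\gamma\operatorname{Re}\Psi'(p+ix)\,dp.$$
The function $\operatorname{Re}\Psi'(p+ix)$ is bounded and harmonic for $p\ge\frac12$. By the reflection formula, it equals $\pi^2/(2\cosh^2\pi x)$ when $p=\frac12$. It is thus the Poisson integral of a positive even function that decreases for $x>0$, and it has these same properties for every $p\ge\frac12$.

Consequently, for $x>0$, both $\theta'$ and $-\theta''$ have the sign of $\gamma-1$, in the weak sense. By Stirling's formula, $\theta(\infty)=(\gamma-1)\pi/2$. So $\theta(x)$ lies between $0$ and $(\gamma-1)\pi/2$.

*The argument of $B''$.* Write $B''=(A^2-A')B$, where
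$$A=-\frac{B'}B=\frac{2\pi}{1-e^{-2\pi x}}-D.$$
From $\Psi'(z)=\sum_{k\ge0}(z+k)^{-2}$ we obtain
$$|D|\le\Psi(1)-\Psi(\tfrac12)=2\log2<2,\qquad|D'|\le\Psi'(\tfrac12)-\Psi'(1)=\frac{\pi^2}3<4.$$
The first term of $A$ is decreasing and greater than $6$. So $\operatorname{Re}A>4$ and $\operatorname{Re}(A^2-A')>16-4-4>0$. Moreover,
$$\operatorname{Im}(A^2-A')=-2\theta'\operatorname{Re}A+\theta''$$
has the sign of $1-\gamma$. Hence $\omega=\arg(A^2-A')$ lies in $(-\frac\pi2,\frac\pi2)$ and has the sign of $1-\gamma$.

The argument of $e^{i\pi\gamma/2}B''$ is $\pi\gamma/2+\theta+\omega$. It lies in $[\pi(\gamma-\frac12),\pi]$ if $\gamma\le1$, and in $[0,\pi(\gamma-\frac12)]$ if $\gamma\ge1$. Both intervals are contained in $[0,\pi]$. This proves (6.1). ∎

## 7. Decay and rigidity

Let $\psi$ be Wigner-positive, with $f=e^G$ and $h_b$ as in Section 4. Constants may now depend on $\psi$. Write $w=x+iy$ and $U=G+G^*$.

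### Proof of Theorem C(2)

The function $\operatorname{Re}U(b+\ell(it))=h_b(t)+h_b(-t)$ is even and convex. So it is non-decreasing for $t>0$. By (2.1), this says that
$$\operatorname{Re}\Big[U'(b+\ell(it))\Big(\frac1t-\frac12\cot\frac t2+\frac i2\Big)\Big]\ge0\qquad(0<t<2\pi).$$
The second factor lies in the open first quadrant. Hence $U'$ omits the open second quadrant on the strip $0<y<\pi$.

By the open mapping theorem, either $U'$ is constant or it takes values in the sector $-\pi<\arg<\pi/2$. In the second case $(e^{i\pi/4}U')^{2/3}$ has positive real part.

A holomorphic function with positive real part on the upper half-plane is bounded by $C(1+|z|^2)/\operatorname{Im}z$. Taking $z=e^w$ and using $U=U^*$, we obtain in either case
$$|U'(w)|\le Ce^{3|x|/2}|\sin y|^{-3/2}\qquad(0<|y|<\pi).\tag{7.1}$$
The function $|U'|^{1/2}$ is subharmonic, and $|\sin y|^{-3/4}$ is locally integrable. The sub-mean value inequality on discs of radius one therefore gives
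$$|U'(w)|\le Ce^{3|x|/2}\qquad(|y|\le1).\tag{7.2}$$
On the real axis, $U(x)=2\log|\psi(e^x)|$. Integrating (7.2) proves the claim. ∎

### Proof of Theorem D

Klauder wavelets clearly have the extension property. For the converse, we first prove a growth bound that holds for every Wigner-positive function.

**Step 1: a bound for $G'$.** By (4.2), the numbers $\kappa_j=2h_b^{(j)}(0)$, $j\ge1$, are the cumulants of a probability measure. Cauchy–Schwarz for its central moments gives
$$\kappa_3^2\le\kappa_2(\kappa_4+3\kappa_2^2).$$
The even cumulants are derivatives of $\operatorname{Re}U(b+\ell(it))$ at $t=0$. By (7.2) and Cauchy's estimates, $\kappa_2$ and $\kappa_4$ are $O(e^{3|b|/2})$. So $\kappa_3=O(e^{C|b|})$.

Let $\vartheta(b)=\operatorname{Im}G(b)$. Since $\ell(u)=u/2-u^2/24+O(u^4)$, we have
$$\kappa_1=-\vartheta',\qquad\kappa_3=\tfrac14(\vartheta'''-\vartheta'')=\tfrac14e^b(e^{-b}\vartheta'')'.$$
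Integrating twice gives $\kappa_1=O(e^{C|b|})$. By convexity,
$$h_b(t)\ge h_b(0)+th_b'(0)\ge-Ce^{C|b|}.$$

A point $w\in\Sigma_\pi$ equals $b+\ell(it)$ with $t=2y$ and $b=x-\log(y/\sin y)$. Hence
$$\operatorname{Re}G(w)\ge-Ce^{C|x|}(\pi-|y|)^{-C}.$$
An upper bound of the same form follows from $\operatorname{Re}G(w)=\operatorname{Re}U(w)-\operatorname{Re}G(\bar w)$, after integrating (7.1) and (7.2). The interior gradient estimate for harmonic functions now gives
$$|G'(w)|\le Ce^{C|x|}(\pi-|y|)^{-C}\qquad(w\in\Sigma_\pi).\tag{7.3}$$

**Step 2: reduction to a Laurent polynomial.** Assume the extension property. By Theorem A(1) and the identity theorem,
$$f(w+2\pi i)=e^{2\pi i\nu}f(w)\qquad(-2\pi<y<0).$$
Since $f$ has no zeros in $\overline{\Sigma_\pi}$, it extends to a zero-free entire function. So $G'=f'/f$ is entire and $2\pi i$-periodic.

Apply the sub-mean value inequality to $|G'|^\varepsilon$ on discs of radius one, with $\varepsilon$ so small that the $\varepsilon$-th power of the right side of (7.3) is integrable in $y$. Using periodicity, we get $|G'(w)|\le Ce^{C|x|}$ on $\mathbb C$. Thus $G'$ is a Laurent polynomial in $e^w$, and
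$$G(w)=c_0+\alpha w+\sum_{n\ne0}c_ne^{nw}$$
with finitely many non-zero coefficients.

**Step 3: only $n=1$ occurs.** Put
$$E_n(t)=|\lambda(it)|^n\operatorname{Re}(c_ne^{int/2}),\qquad |t|<2\pi.$$

Suppose that the largest index with $c_n\ne0$ satisfies $n\ge2$. Then $E_n=\lim_{b\to\infty}e^{-nb}h_b$ is convex. But $E_n$ has at least $2n-1\ge3$ zeros, all of them isolated. This is impossible for a convex function.

Suppose that the smallest index with $c_n\neq0$ satisfies $n\le-1$. Then $E_n=\lim_{b\to-\infty}e^{-nb}h_b$ is convex. It tends to $0$ as $t\to\pm2\pi$, so $E_n\le0$. But $\operatorname{Re}(c_ne^{int/2})$ takes positive values on this interval, a contradiction.

Therefore $\psi(r)=e^{c_0}r^\alpha e^{c_1r}$. Square integrability forces $\operatorname{Re}\alpha>0$ and $\operatorname{Re}c_1<0$, so $\psi$ is a multiple of a Klauder wavelet. ∎
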